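\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Prime-detecting quasimodular forms]{A short classical proof that prime-detecting quasimodular forms are Eisenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasimodular forms, Rankin--Selberg convolutions, Landau's theorem}
\subjclass[2020]{11F11, 11F30}

\begin{document}

\begin{abstract}
Craig, van Ittersum, and Ono conjectured that every prime-detecting quasimodular form of level one is a quasimodular Eisenstein series. The known proofs use either Deligne's bound and automorphic prime number theorems, or modular Galois representations and the Chebotarev density theorem. We give a short proof that uses none of these. It consists of one application of Landau's theorem on Dirichlet series with non-negative coefficients, and its deepest input is the Rankin--Selberg method of 1939--40.
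\end{abstract}
\maketitle

\section{Introduction}

Craig, van Ittersum, and Ono \cite{CvIO} discovered that primality can be expressed by linear equations in partition functions. For example, let $M_a(n)$ be MacMahon's sum of the products $m_1\cdots m_a$ over all representations $n=m_1s_1+\dots+m_as_a$ in positive integers with $s_1<\dots<s_a$. For $n\geqslant 2$, the quantity
\[
\left(n^2-3n+2\right)M_1(n)-8M_2(n)
\]
is zero at primes and positive elsewhere. It is also the $n$-th Fourier coefficient of a quasimodular form of mixed weight for $\SL_2(\Z)$.

Write the expansion of such a form as $F(\tau)=\sum_{n\geqslant 0}c_F(n)q^n$, where $q:=e^{2\pi i\tau}$. Let $\Omega$ be the set of \emph{prime-detecting} forms: those for which $c_F(n)\geqslant0$ for $n\geqslant 1$ and for which the integers $n\geqslant 2$ with $c_F(n)=0$ are exactly the primes. Put
\[
D:=q\frac{d}{dq},\qquad G_k(\tau):=-\frac{B_k}{2k}+\sum_{n\geqslant 1}\sum_{d\mid n}d^{k-1}q^n\qquad(k\geqslant 2\text{ even}),
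\]
where $B_k$ is the $k$-th Bernoulli number. The constants and the forms $D^\ell G_k$ with $\ell\geqslant 0$ span the space $\mathcal E$ of \emph{quasimodular Eisenstein series}. The following was conjectured in \cite{CvIO} and first proved by Kane, Krishnamoorthy, and Lau \cite[Theorem 1.1]{KKL}.

\begin{thm}\label{thm:main}
Every element of $\Omega$ lies in $\mathcal E$. That is, $\Omega=\mathcal E\cap\Omega$.
\end{thm}

Their proof covers the larger space $\widetilde\Omega$ of quasimodular forms, with complex coefficients, such that $c_F(p)=0$ for all primes $p$. Ours does too, and it only needs these coefficients to be small.

\begin{thm}\label{thm:small}
Let $F$ be a quasimodular form for $\SL_2(\Z)$, possibly of mixed weight. If $c_F(p)=o\big(p^{11/2}\big)$ as $p\to\infty$ through the primes, then $F\in\mathcal E$. In particular, $\Omega\subseteq\widetilde\Omega\subseteq\mathcal E$.
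\end{thm}

As in \cite{KKL}, this leads to an explicit description in terms of the forms
\[
H_6:=\tfrac16\left((D^2-D+1)G_2-G_4\right),\qquad
H_k:=\tfrac1{24}\left(-D^2G_{k-6}+(D^2+1)G_{k-4}-G_{k-2}\right)
\]
($k\geqslant 8$ even) of \cite[Theorem 2.3]{CvIO}.

\begin{cor}\label{cor:span}
The space $\widetilde\Omega$ is spanned by $1$ and the forms $D^nH_k$ with $n\geqslant 0$ and $k\geqslant 6$ even.
\end{cor}

We know of three earlier proofs of Theorem \ref{thm:main}. The one in \cite{KKL}, extended to higher level in \cite{KKL2}, finds sign changes in the cuspidal part. It uses Deligne's bound and the prime number theorems for modular and Rankin--Selberg $L$-functions. Van Ittersum, Mauth, Ono, and Singh \cite{vIMOS} use Deligne's Galois representations, the large image theorems of Serre and Ribet, and the Chebotarev density theorem. Kwon and Lee \cite{KL}, who treat all levels, replace large image by the linear independence of characters. Their argument rests on the existence and irreducibility of the Galois representations, the density of Frobenius elements, and strong multiplicity one.

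The proof below needs none of these results, and it assumes no non-vanishing theorem for modular or Rankin--Selberg $L$-functions. Beyond the basic structure theory, it uses the analytic continuation of the Rankin--Selberg convolution, Rankin's 1939 bound for Fourier coefficients, and Landau's theorem.

The closest earlier argument is that of \cite{KKL}, from which we keep the idea of studying the mean square, over primes, of the leading cuspidal terms. There are two changes. First, we do not evaluate this mean square. We only show that it is positive, and this follows from the signs of the residues of a logarithmic derivative. Second, a parity observation replaces the study of sign changes. At primes, the Eisenstein part grows like an integral power of $p$, while the natural scale of the cuspidal part is a half-integral power, so their leading terms cannot cancel.

Section \ref{sec:prelims} states the classical facts that we quote. Section \ref{sec:cusp} contains the key lemma on cusp forms, and Section \ref{sec:main} deduces the results above.

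\section{Preliminaries}\label{sec:prelims}

Throughout, $p$ denotes a prime, and implied constants may depend on the forms involved. A \emph{quasimodular form} is an element of $\C[G_2,G_4,G_6]$. By an \emph{eigenform} we mean a normalized cuspidal Hecke eigenform for $\SL_2(\Z)$; its weight is even and at least $12$. The quasimodular forms are spanned by the derivatives, of all orders $\geqslant 0$, of modular forms and of $G_2$ \cite[Proposition 20]{Zagier}. Hence each of them can be written as
\begin{equation}\label{eq:decomp}
F=E+\sum_{j=1}^rP_j(D)f_j\qquad(r\geqslant 0),
\end{equation}
with $E\in\mathcal E$, distinct eigenforms $f_j$, and non-zero polynomials $P_j\in\C[x]$.

For an eigenform $f$ of weight $k$, put $\lambda_f(n):=c_f(n)n^{-(k-1)/2}$. By Hecke's theory, $\lambda_f$ is real and multiplicative, and
\begin{equation}\label{eq:hecke}
\sum_{m\geqslant 0}\lambda_f(p^m)X^m=\frac{1}{\left(1-\alpha_f(p)X\right)\left(1-\alpha_f(p)^{-1}X\right)},
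\end{equation}
where $\alpha_f(p)+\alpha_f(p)^{-1}=\lambda_f(p)$ and we choose $|\alpha_f(p)|\geqslant 1$. Rankin \cite{Rankin} proved that $c_f(n)\ll n^{k/2-1/5}$, that is, $\lambda_f(n)\ll n^{3/10}$. So the series \eqref{eq:hecke} converges for $|X|<p^{-3/10}$, and therefore
\begin{equation}\label{eq:rankin}
1\leqslant|\alpha_f(p)|\leqslant p^{3/10}.
\end{equation}

For eigenforms $f$ and $g$ of any weights and $\re(s)>2$, the \emph{Rankin--Selberg convolution} is
\begin{equation}\label{eq:euler}
L(s,f\times g):=\zeta(2s)\sum_{n\geqslant 1}\frac{\lambda_f(n)\lambda_g(n)}{n^s}
=\prod_p\prod_{a,b\in\{\pm1\}}\left(1-\frac{\alpha_f(p)^a\alpha_g(p)^b}{p^s}\right)^{-1}.
\end{equation}

\begin{lem}[Rankin \cite{Rankin}, Selberg \cite{Selberg}; see \cite{Shimura} for unequal weights]\label{lem:RS}
If $f\neq g$, then $L(s,f\times g)$ extends to an entire function. If $f$ has weight $k$, then $L(s,f\times f)$ extends meromorphically to $\C$, is holomorphic away from $s=1$, and vanishes at $s=1-k$.
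\end{lem}

We recall where this comes from. Let $f$ and $g$ have weights $k\geqslant\ell$, and put $h:=k-\ell$, $\kappa:=(k+\ell)/2$, and $\tau=x+iy$. Unfolding gives
\[
\frac{2\,\Gamma(s+\kappa-1)}{(4\pi)^{s+\kappa-1}}L(s,f\times g)
=\int_{\SL_2(\Z)\backslash\mathbb H}\overline{f(\tau)}g(\tau)y^{\kappa}
\sum_{(c,d)\in\Z^2\setminus\{0\}}\frac{y^s}{(c\tau+d)^h|c\tau+d|^{2s-h}}\,\frac{dx\,dy}{y^2}.
\]
The inner sum is an Epstein zeta function. It continues to all $s$, with polynomial growth in $y$, except that for $h=0$ it has a simple pole at $s=1$ with constant residue. That pole does not survive the integration if $f\neq g$, as $f$ and $g$ are then orthogonal. The zero at $s=1-k$ is forced by the pole of the gamma factor.

\begin{lem}[{Landau; see \cite[Theorem 1.7]{MV}}]\label{lem:Landau}
If a Dirichlet series with non-negative coefficients has a finite abscissa of convergence $\sigma$, then its sum has no holomorphic continuation to a neighbourhood of $s=\sigma$.
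\end{lem}

\section{Coefficients of cusp forms at primes}\label{sec:cusp}

We now show that the normalized eigenvalues of distinct eigenforms satisfy no linear relation at the primes, not even asymptotically.

\begin{lem}\label{lem:key}
Let $f_1,\dots,f_r$ be distinct eigenforms of any weights, and let $A=(A_1,\dots,A_r)\in\C^r$ be non-zero. Then $\sum_jA_j\lambda_{f_j}(p)$ does not tend to $0$ as $p\to\infty$.
\end{lem}

\begin{proof}
Put $t_j(p^m):=\alpha_{f_j}(p)^m+\alpha_{f_j}(p)^{-m}$. This number is real, being a polynomial with integer coefficients in $t_j(p)=\lambda_{f_j}(p)$. Logarithmic differentiation of \eqref{eq:euler} gives, for $\re(s)>2$,
\begin{equation}\label{eq:Z}
Z_A(s):=\sum_p\sum_{m\geqslant 1}\bigg|\sum_jA_jt_j(p^m)\bigg|^2\frac{\log p}{p^{ms}}
=-\sum_{i,j}\re\left(A_i\overline{A_j}\right)\frac{L'}{L}(s,f_i\times f_j).
\end{equation}
By Lemma \ref{lem:RS}, $Z_A$ is meromorphic on $\C$ and all its poles are simple. Its residue at a point $z$ is
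\[
R_A(z)=-\sum_{i,j}\re\left(A_i\overline{A_j}\right)\nu_{ij}(z),
\]
where $\nu_{ij}(z)$ is the order of vanishing of $L(s,f_i\times f_j)$ at $s=z$. By the same lemma,
\begin{equation}\label{eq:sign}
\nu_{ij}(z)\geqslant 0\quad\text{unless $i=j$ and $z=1$.}
\end{equation}

We claim that $R_A(1)>0$. Let $B:=(|A_1|,\dots,|A_r|)$. By \eqref{eq:sign}, we have $R_B(z)\leqslant 0$ for every $z\neq1$. The inequality is strict at $z=1-k$, where $k$ is the weight of any $f_j$ with $A_j\neq 0$. Thus $Z_B$ is not entire, so its Dirichlet series has a finite abscissa of convergence $\sigma$. By Lemma \ref{lem:Landau}, $Z_B$ has a pole at $\sigma$. The residue there is positive, because $Z_B(s)\geqslant 0$ for real $s>\sigma$. Hence $\sigma=1$ and $R_B(1)>0$. The claim follows, since \eqref{eq:sign} also gives
\[
R_A(1)-R_B(1)=\sum_{i\neq j}\left(|A_iA_j|-\re\left(A_i\overline{A_j}\right)\right)\nu_{ij}(1)\geqslant 0.
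\]

It remains to discard the higher prime powers. Applied to the $j$-th unit vector, the equality $\sigma=1$ shows that
\begin{equation}\label{eq:conv}
\sum_p\sum_{m\geqslant1}t_j(p^m)^2\,\frac{\log p}{p^{ms}}<\infty\qquad(s>1).
\end{equation}
By the Cauchy--Schwarz inequality, the series in \eqref{eq:Z} therefore converges for $s>1$. Writing $\alpha=\alpha_{f_j}(p)$, and using \eqref{eq:rankin} and $|\alpha|\leqslant|t_j(p)|+1$, we find that
\[
\sum_{m\geqslant 2}\frac{t_j(p^m)^2}{p^m}\leqslant 4\sum_{m\geqslant 2}\left(\frac{|\alpha|^2}{p}\right)^m
\ll\frac{|\alpha|^4}{p^2}\leqslant\frac{|\alpha|^2}{p^{7/5}}\ll\frac{t_j(p)^2+1}{p^{7/5}}.
\]
After multiplication by $\log p$, the right-hand side is summable over $p$, by \eqref{eq:conv} with $s=7/5$. So the terms with $m\geqslant 2$ in \eqref{eq:Z} have a bounded sum for $s\geqslant 1$, and
\[
\sum_p\bigg|\sum_jA_j\lambda_{f_j}(p)\bigg|^2\frac{\log p}{p^s}=\frac{R_A(1)}{s-1}+O(1)\qquad(s\to1^+).
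\]
If the inner sum tended to $0$, then the left-hand side would be $o\big(\frac1{s-1}\big)$, because $\sum_pp^{-s}\log p\leqslant-\frac{\zeta'}{\zeta}(s)\sim\frac1{s-1}$. This contradicts $R_A(1)>0$.
\end{proof}

\begin{rem}
The statement of Lemma \ref{lem:key} is not new, since it follows from Selberg orthogonality (see \cite{LWY}). The purpose of the proof above is to avoid that theorem, and its devices have well-known precedents. The appeal to Lemma \ref{lem:Landau} is modelled on Landau's proof that $L(1,\chi)\neq0$; for the analogous non-vanishing of convolutions, see Ogg \cite{Ogg}. The positivity in \eqref{eq:Z} is standard in Rankin--Selberg theory (see, for example, \cite[Section 4]{LP}). The passage from $A$ to $B$ is familiar from Perron--Frobenius theory. The estimate for prime powers is a simple case of Hypothesis H of Rudnick and Sarnak \cite{RS}.
\end{rem}

\section{Proof of the main theorem}\label{sec:main}

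\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:small}]
Theorem \ref{thm:main} is contained in Theorem \ref{thm:small}, so suppose that $c_F(p)=o(p^{11/2})$. Write $F$ as in \eqref{eq:decomp}, and assume for contradiction that $r\geqslant 1$. The $p$-th coefficient of $D^\ell G_k$ is $p^\ell(1+p^{k-1})$, so there is a polynomial $Q$ with $c_E(p)=Q(p)$ for all $p$. If $k_j$ denotes the weight of $f_j$, then
\[
c_F(p)=Q(p)+\sum_{j=1}^rP_j(p)\,p^{(k_j-1)/2}\lambda_{f_j}(p).
\]
Let $w:=\max_j\big(\deg P_j+\frac{k_j-1}{2}\big)$. Each $k_j$ is even and at least $12$, so $w\in\frac12+\Z$ and $w\geqslant\frac{11}2$. Let $A_j$ be the leading coefficient of $P_j$ if $j$ attains this maximum, and let $A_j:=0$ otherwise. Then $(A_1,\dots,A_r)\neq0$. Dividing by $p^w$ and using $\lambda_{f_j}(p)\ll p^{3/10}$, we obtain
\begin{equation}\label{eq:top}
\frac{Q(p)}{p^w}+\sum_{j=1}^rA_j\lambda_{f_j}(p)=\frac{c_F(p)}{p^w}+O\big(p^{-7/10}\big)=o(1).
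\end{equation}
In particular, $Q(p)\ll p^{w+3/10}$. The largest integer not exceeding $w+\frac3{10}$ is $w-\frac12$, so $\deg Q\leqslant w-\frac12$ and $Q(p)/p^w\to0$. Now \eqref{eq:top} says that $\sum_jA_j\lambda_{f_j}(p)\to0$, contrary to Lemma \ref{lem:key}. Hence $r=0$ and $F=E\in\mathcal E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:span}]
Let $V$ be the span of $1$ and the $D^nH_k$. The formula for the $p$-th coefficient of $D^\ell G_k$ shows that $V\subseteq\widetilde\Omega$. Conversely, let $F\in\widetilde\Omega$, so that $F\in\mathcal E$ by Theorem \ref{thm:small}. For $k\geqslant4$, the definition of $H_{k+2}$ expresses $D^\ell G_k$ modulo $V$ in terms of $G_2,\dots,G_{k-2}$ and their derivatives. By induction, $F-P(D)G_2\in V$ for some polynomial $P$. Then $P(p)(1+p)=0$ for every $p$, so $P=0$ and $F\in V$.
\end{proof}

\begin{rem}
Any exponent smaller than $\frac12$ would serve in place of $\frac3{10}$, so all that is needed from Rankin's bound is some power saving over Hecke's estimate $c_f(n)\ll n^{k/2}$. The hypothesis of Theorem \ref{thm:small} cannot be weakened to $c_F(p)=O(p^{11/2})$, since the discriminant form $\Delta$ satisfies this by Deligne's bound.
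\end{rem}

\end{document}
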